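# Network design with bounded detours, parameterized by the feedback edge number alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluschnik showed that Safe Bicycle Network with Bounded Detours is fixed-parameter tractable in $f+p$, where $f$ is the feedback edge number and $p$ is the number of terminal pairs. He asked whether $f$ alone suffices, and whether the feedback vertex number plus $p$ suffices. We answer both questions. The problem is fixed-parameter tractable in $f$ alone, even when every pair has its own distance bound. The parameter dependence is $2^{O(f\log f)}$ for arbitrary costs. For polynomially bounded costs it is $2^{O(f)}$, which is optimal under the Exponential Time Hypothesis (ETH). There is no polynomial kernel in $f$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. In contrast, the problem is W[1]-hard in the vertex cover number plus $p$, even with unary numbers.

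## 1. Introduction

An instance $I$ of *Bounded-Distance Network Design* (BDND) consists of an undirected graph $G=(V,E)$, lengths $\theta:E\to\mathbb Z_{>0}$, costs $c:E\to\mathbb Z_{\ge0}$, and $p$ demands $(s,t,L)$. A set $F\subseteq E$ is *feasible* if, for every demand, $(V,F)$ contains an $s$–$t$ path of length at most $L$. The goal is to find a feasible set of minimum cost. The decision version also specifies a budget.

*Safe Bicycle Network with Bounded Detours* (SBNBD) [7] is the special case $L=\lfloor\alpha\operatorname{dist}_G(s,t)\rfloor$ for a common rational $\alpha\ge1$. Edges of cost zero are called *safe*, and the others *unsafe*.

We write $f$, $\mathrm{fvs}$ and $\mathrm{vc}$ for the feedback edge number, feedback vertex number and vertex cover number of $G$. Let $C=c(E)$, and let $|I|$ be the input length with all numbers in binary.

### Previous results

The main positive result of Fluschnik [7] reduces an SBNBD instance in polynomial time to one with $O(f+p)$ vertices and edges. This gives an algorithm with running time $2^{O(f+p)}\operatorname{poly}(|I|)$, and $p$ can be quadratic in $|V|$. He also proves NP-hardness for $\mathrm{fvs}=1$ and $\mathrm{vc}=2$. Under ETH he excludes time $2^{o(|V|+|E|)}\operatorname{poly}(|I|)$, using only costs 0 and 1. He leaves open the parameters $f$ and $\mathrm{fvs}+p$. I know of no later progress on either question.

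Three related results cover special cases of BDND.

- Feldmann and Lampis [5] solve Steiner Forest, which has no distance bounds, in time $2^{O(f)}\operatorname{poly}(|I|)$.
- Bächler, Chimani and Jasper [1] show that the all-pairs spanner problem with unit costs is fixed-parameter tractable in $f$ together with an additional "tightness" parameter.
- Simonov, Soheil and Verma [15] show that the case $\alpha=1$, with unit lengths and costs, is fixed-parameter tractable in treewidth plus the number of terminals.

### New results

**Theorem 1.** There are deterministic algorithms for BDND, and hence for SBNBD, that find

- (a) an optimal solution in time $26^{3f}\operatorname{poly}(|I|,C)$;
- (b) an optimal solution in time $2^{O(f\log f)}\operatorname{poly}(|I|)$ and polynomial space;
- (c) a $(1+\varepsilon)$-approximate solution in time $26^{3f}\operatorname{poly}(|I|,1/\varepsilon)$.

Thus $p$ can be removed from the parameter. For unary costs, the convention used in the parameter classification of [7], part (a) matches the ETH lower bound of [7] up to the constant in the exponent. Lengths and distance bounds may be binary throughout. I do not obtain $2^{O(f)}$ for exact optimization with binary costs.

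Although $p$ can be removed from the running time's exponent, it cannot be removed from the size bound of [7].

**Theorem 2.** Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, SBNBD has no polynomial compression in $f$, even for $\alpha=2$, $\mathrm{fvs}=1$ and unary numbers. Under the same assumption, no polynomial-time algorithm maps every instance to an equivalent one with $f^{O(1)}$ vertices, however large the numbers in its output.

The second open question has a negative answer.

**Theorem 3.** For every fixed rational $\alpha>1$, SBNBD is W[1]-hard in $r=\mathrm{vc}+p$, even on graphs of treewidth two with unary numbers. Under ETH it has no algorithm with running time $g(r)\,|I|^{o(r/\log r)}$ for any computable $g$. Both statements also hold for $r=\mathrm{fvs}+p$ with unit lengths and costs in $\{0,1\}$.

The main tool is a counting algorithm. A *conflict system* has variables $x_i\in\{0,\dots,d_i\}$ for $i\in[k]$, and a list of *conflicts* $\{(i,a),(j,b)\}$ with $i\ne j$, $1\le a\le d_i$ and $1\le b\le d_j$. Such a conflict is violated if $x_i\ge a$ and $x_j\ge b$. An assignment is *valid* if it violates no conflict. Let $N$ be $\sum_i(d_i+1)$ plus the number of conflicts.

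**Theorem 4.** Given a conflict system and weights $\omega_i(a)$ in any commutative ring, the sum
$$Z=\sum_{x\text{ valid}}\ \prod_{i=1}^k\omega_i(x_i)$$
can be computed with $5^kN^{O(1)}$ elementary steps and ring operations.

The exponential factor does not depend on the domain sizes or on which pairs of variables interact.

### Credit for ideas

Guessing a constant amount of information for each of $O(f)$ long paths follows [5]. The constraint systems that result belong to the framework of Jonsson et al. [9]. After our reduction, fixed-parameter tractability without the stated bounds could also be derived from the Weighted Almost 2-SAT algorithm of Kim et al. [10]. We do not use that algorithm.

The degree-sequence argument in Lemma 6 is inspired by Postnikov's treatment of trees in triangulations of root polytopes [13], and by the role of odd cycles in stable partitions [16]. Lemma 8 is in the spirit of Scarf's pivoting [14] and Lawrence's signed decomposition [11]. Proposition 10 combines variable elimination over monotone step functions, as in [4], with the power-of-two windows of [2].

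## 2. From networks to threshold systems

A *threshold system* has variables $x_1,\dots,x_k\in\{0,\dots,d\}$, a list of clauses, and weight tables $w_i:\{0,\dots,d\}\to\mathbb Z_{\ge0}\cup\{-\infty\}$. A *literal* is an inequality $x_i\ge a$ or $x_i\le a$ with $a\in\mathbb Z$. A *clause* is a disjunction of at most two literals. To *solve* the system is to find a satisfying assignment maximizing $\sum_iw_i(x_i)$, or to report that none has finite weight.

A clause that depends on at most one variable can be removed by giving weight $-\infty$ to the values it forbids. We may therefore assume that every clause consists of two nonconstant literals on different variables.

**Lemma 5.** Solving a BDND instance reduces to solving at most one threshold system for each subset $J$ of a set of size at most $3f$. The system for $J$ has $|J|$ variables, is constructed in polynomial time, and has finite weights at most $C$.

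*Proof.* We may assume that $E$ is feasible. We discard demands with $s=t$ whenever they arise.

**Removing leaves.** Delete isolated vertices. Suppose $v$ has degree one, with incident edge $vv'$. If $v$ occurs in no demand, delete it. Otherwise $vv'$ belongs to every feasible set. Record this edge, delete $v$, and replace each demand $(v,t,L)$ by $(v',t,L-\theta(vv'))$, treating demands as unordered. Repeat until every remaining vertex has degree at least two. This does not change $f$.

**Corridors.** Mark all vertices of degree at least three, and one vertex in each component that is a cycle. The edges split into *corridors*: paths or cycles with marked ends and unmarked inner vertices.

A cycle component has one corridor. Consider another component, with $n'$ marked vertices, $q'$ corridors and feedback edge number $f'$. We have $q'-n'+1=f'$ and $2q'\ge3n'$, so $q'\le3f'-3$. Hence there are at most $3f$ corridors.

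**One break per corridor.** For edges $e,e'$ of the same corridor, let $U(e,e')$ be the set of inner vertices between them. Write $e\sim e'$ if no demand has exactly one endpoint in $U(e,e')$. This is an equivalence relation, because
$$U(e,e'')=U(e,e')\mathbin{\triangle}U(e',e'').$$
For $e\ne e'$, the edges leaving $U(e,e')$ are exactly $e$ and $e'$. This has two consequences.

1. If a feasible set omits both $e$ and $e'$, then $e\sim e'$.
2. If $e\sim e'$, then a path between the endpoints of a demand uses both edges or neither, since it crosses this cut an even number of times.

Let $w(e)$ be the total cost of the class of $e$. Call $X\subseteq E$ a *break set* if it contains at most one edge of each corridor and $E\setminus X$ is feasible.

By (2), deleting the entire classes of the edges of a break set preserves feasibility. Conversely, given a feasible $F$, choose one omitted edge from each corridor that has one. This gives a break set $X$, and (1) gives $c(E\setminus F)\le w(X)$. It therefore suffices to find a break set maximizing $w(X)$.

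**The clauses.** Fix the set $J$ of corridors that meet $X$. For a corridor $i\in J$ with vertices $v_0,\dots,v_m$, let $x_i=a$ mean that $v_av_{a+1}\in X$, and put $w_i(a)=w(v_av_{a+1})$. Pad the domains to a common size with values of weight $-\infty$.

In $G-X$, this corridor becomes two pendant paths. An inner vertex $v_b$ lies on the side of $v_0$ if $x_i\ge b$, and on the side of $v_m$ if $x_i\le b-1$. A path cannot use an edge of a pendant path unless it starts or ends there.

Consequently, for fixed $J$, the distance from $s$ to $t$ in $G-X$ depends only on the sides of those of $s,t$ that are inner vertices of corridors in $J$. This includes the case where both lie on the same corridor. For each demand $(s,t,L)$ there are at most four possible combinations of sides. For each combination giving distance greater than $L$, add a clause excluding it.

The satisfying assignments of finite weight are exactly the break sets that meet precisely the corridors in $J$. ∎

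## 3. Proof of Theorem 4

We identify a small family of partial assignments, and then rewrite $Z$ as a sum that uses only this family.

### 3.1 The blocking graph

First we arrange that **every pair $(i,a)$ with $1\le a\le d_i$ occurs in exactly one conflict.** List the occurrences of variable $i$ in conflicts in order of their thresholds $a_1\le\dots\le a_q$. Put $\rho(v)=|\{j:a_j\le v\}|$. Then $v\ge a_j$ if and only if $\rho(v)\ge j$.

Replace the domain by $\{0,\dots,q\}$, give the $j$th occurrence threshold $j$, and give value $b$ weight $\sum_{v:\rho(v)=b}\omega_i(v)$. Doing this for every variable preserves $Z$, and the new size is $O(N)$.

From now on an *assignment* $x$ may be partial, with domain $\operatorname{dom}x\subseteq[k]$. It is valid if it violates no conflict whose two variables lie in $\operatorname{dom}x$. Validity is preserved by restriction and by lowering values. We write $x\pm\mathbf 1_i$ for the result of changing $x_i$ by $\pm1$.

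For valid $x$, define a digraph $D(x)$ on $\operatorname{dom}x$ as follows.

- If $x_i=d_i$, put a loop at $i$.
- Otherwise, let $\{(i,x_i+1),(j,b)\}$ be the unique conflict containing $(i,x_i+1)$. Put an arc $i\to j$ if $j\in\operatorname{dom}x$ and $x_j\ge b$.

Call $i$ *blocked* in $x$ if it has an outgoing arc. Thus $x+\mathbf 1_i$ is a valid assignment if and only if $i$ is not blocked. Also, $D(x|_S)$ is the subgraph of $D(x)$ induced by $S$.

Every out-degree is at most one. Hence each weakly connected component has one of two forms:

- an in-tree, whose root is its only unblocked vertex; or
- a graph with exactly one cycle, in which every vertex is blocked.

Loops are cycles of length one, and two opposite arcs form a cycle of length two. A component is *odd* if it contains an odd cycle. We call a valid assignment $x$

- *connected* if $D(x)$ has exactly one component;
- a *tree* if $D(x)$ is an in-tree;
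- *rigid* if every component is odd;
- *tame* if at most one component is not odd.

Connected assignments and rigid assignments are tame.

### 3.2 There are few tame assignments

**Lemma 6.** Let $x,y$ be valid assignments with domain $S$ that agree on $R\subseteq S$. Suppose every vertex of $S\setminus R$ is blocked in both. Let $T_x,T_y$ be obtained from $D(x),D(y)$ by deleting the arcs with tails in $R$. Suppose that

- each vertex has the same in-degree in $T_x$ and $T_y$; and
- each component of $T_x$ contains a vertex of $R$ or an odd cycle.

Then $x=y$.

*Proof.* Let $S_0=\{i\in S\setminus R:x_i=y_i\}$. The out-neighbour of a blocked vertex is determined by that vertex's value. Thus each $i\in S_0$ has the same out-neighbour $\nu(i)$ in both graphs.

Define $s_i\in\{-1,0,1\}$ as follows. For $i\notin S_0$, put $s_i=\operatorname{sign}(y_i-x_i)$. For $i\in S_0$, iterate $\nu$ starting at $i$. If the walk first leaves $S_0$ after $t$ steps, at vertex $j$, put $s_i=(-1)^ts_j$. If it never leaves, put $s_i=0$. In either case,
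$$s_i+s_{\nu(i)}=0\qquad(i\in S_0).$$

We claim that $s_i+s_j\le0$ for every arc $i\to j$ of $T_x$. This is immediate if $i\in S_0$ or $y_i<x_i$. Suppose $y_i>x_i$. Then $x_i<d_i$, so the arc comes from a conflict $\{(i,x_i+1),(j,b)\}$ with $x_j\ge b$. Validity of $y$ gives $y_j<b\le x_j$. Hence $s_j=-1$, proving the claim.

Exchanging $x$ and $y$ shows that $s_i+s_j\ge0$ for every arc of $T_y$. The two graphs have the same in-degrees and out-degrees, so
$$\sum_{(i\to j)\in T_x}(s_i+s_j)=\sum_{(i\to j)\in T_y}(s_i+s_j).$$
Every summand is therefore zero, and $s_j=-s_i$ along every arc of $T_x$.

Now $s$ vanishes on $R$ and on every odd cycle of $T_x$. It therefore vanishes on every component. Since $x_i\ne y_i$ would imply $s_i\ne0$, we have $x=y$. ∎

**Corollary 7.** There are at most $5^kN^{O(1)}$ tame assignments, and they can be listed in time $5^kN^{O(1)}$.

*Proof.* Let $x$ be tame with domain $S$. If $x$ is rigid, take $R=\emptyset$. Otherwise take $R=\{r\}$, where $r$ is the root of the non-odd component or a vertex on its cycle. Deleting the arc leaving $r$, if there is one, keeps that component connected.

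By Lemma 6, $x$ is determined by $S$, $R$, $x|_R$ and the in-degrees of $T_x$. There are $O(N)$ choices for $(R,x|_R)$. If $|S|=q$, the in-degrees are $q$ nonnegative integers with sum at most $q$. There are $\binom{2q}{q}\le4^q$ such sequences. The bound follows from $\sum_q\binom kq4^q=5^k$.

Every nonempty tame assignment has a variable whose removal leaves it tame. To find one, take the non-odd component if there is one, and any component otherwise. Remove a vertex that is not a cut vertex of it.

We can thus list tame assignments in order of domain size. Try all one-variable extensions of those already found, keep the tame ones, and remove duplicates by sorting. ∎

### 3.3 Sliding a connected assignment to a rigid one

Let $y,z$ have complementary domains in $[k]$. Put $\chi(y,z)=1$ if $y\cup z$ is valid, and $\chi(y,z)=0$ otherwise.

If $y$ is a tree with root $r$, put $\beta(y,z)=1$ if $y\cup z$ is valid and $r$ is blocked in $y\cup z$. Otherwise put $\beta(y,z)=0$. The definition of blocking gives
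$$\chi(y,z)-\chi(y+\mathbf 1_r,z)=\beta(y,z).\tag{1}$$

**Lemma 8.** Given a connected assignment $x$ with domain $S$, one can compute in polynomial time a connected rigid assignment $x^*$, trees $y^1,\dots,y^q$, and signs $\eta_1,\dots,\eta_q\in\{-1,1\}$ with the following property. All these assignments have domain $S$, and for every assignment $z$ on $[k]\setminus S$,
$$\chi(x,z)=\chi(x^*,z)+\sum_{t=1}^q\eta_t\,\beta(y^t,z).\tag{2}$$

*Proof.* If $x$ is rigid, take $x^*=x$ and $q=0$. Otherwise $D(x)$ is bipartite. Fix its bipartition $S=P\cup Q$, with $P\ne\emptyset$.

Starting at $x$, we move through valid assignments $y$ on $S$, stopping when $y$ is rigid. We maintain that $D(y)$ has a spanning tree all of whose arcs join $P$ and $Q$.

Suppose the current $y$ is not rigid. Then $D(y)$ is bipartite, and the spanning tree shows that $(P,Q)$ is its bipartition. We define the next assignment $y'$.

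**Case 1: $y$ is a tree with root $r\in P$.** Put $y'=y+\mathbf 1_r$. This is valid, and every arc of $D(y)$ remains in $D(y')$. By (1),
$$\chi(y,z)-\chi(y',z)=\beta(y,z).$$

Outside Case 1, we can choose $r\in Q$ that is the root of $D(y)$ or lies on its even cycle. Delete the arc leaving $r$, if there is one. What remains is a spanning in-tree $T$ rooted at $r$.

Since $P\ne\emptyset$, some arc of $T$ enters $r$, so $y_r\ge1$. The assignment $u=y-\mathbf 1_r$ is valid, and $r$ is unblocked in $u$. At most one arc of $T$ is absent from $D(u)$, because such an arc must come from the unique conflict containing $(r,y_r)$.

**Case 2: no arc of $T$ is absent.** Then $D(u)=T$. Put $y'=u$. By (1),
$$\chi(y,z)-\chi(y',z)=-\beta(u,z).$$

**Case 3: an arc $j\to r$ of $T$ is absent.** Then $j\in P$, and the conflict defining this arc is
$$\{(r,u_r+1),(j,u_j+1)\}.$$
This conflict contains the next threshold of both $r$ and $j$, and $u$ reaches neither threshold. Thus both variables are unblocked in $u$ and in every valid extension of $u$. Put $y'=u+\mathbf 1_j$. It is valid, and
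$$\chi(y,z)=\chi(u,z)=\chi(y',z).$$
Moreover, $D(y')$ contains $T$ with the arc $j\to r$ reversed.

Each case preserves the invariant and strictly increases the integer $\sum_{i\in P}y_i-\sum_{i\in Q}y_i$. After at most $\sum_id_i$ moves we therefore reach a connected rigid assignment $x^*$. The moves do not depend on $z$, and adding their identities gives (2). ∎

### 3.4 The dynamic program

Fix one output of Lemma 8 for each connected assignment. For $m=k,k-1,\dots,0$, we construct a ring-valued function $\Psi_m$ on nonempty valid assignments with two properties.

**(S$_m$)** If $\Psi_m(y)\ne0$, then $y$ is connected and $|\operatorname{dom}y\cap[m]|\le1$. If in addition this intersection is empty, then $y$ is rigid.

**(Z$_m$)** With $x$ ranging over valid assignments on $[k]$, and $\pi$ over set partitions of $[k]$,
$$Z=\sum_x\sum_\pi\prod_{S\in\pi}\Psi_m(x|_S).$$

Put $\Psi_k(y)=\omega_i(y_i)$ if $\operatorname{dom}y=\{i\}$, and put $\Psi_k(y)=0$ on larger domains. Both properties hold.

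**The recurrence.** Suppose $\Psi_m$ is known and $m\ge1$. For valid $y$ with $m\in\operatorname{dom}y$, define
$$g(y)=\sum_{x:\,x^*=y}\Psi_m(x),\qquad h(y)=\sum_x\ \sum_{t:\,y^t(x)=y}\eta_t(x)\,\Psi_m(x).$$
Here $x$ ranges over connected assignments with the same domain as $y$, and $x^*,y^t(x),\eta_t(x)$ come from Lemma 8.

If $m\notin\operatorname{dom}y$, put $\Psi_{m-1}(y)=\Psi_m(y)$. Otherwise put
$$\Psi_{m-1}(y)=g(y)+\sum_{(A,B)}h(y|_A)\,\Psi_m(y|_B).\tag{3}$$
The sum is over partitions of $\operatorname{dom}y$ into nonempty sets $A,B$ such that $m\in A$, the assignment $y|_B$ is connected, and $y|_A$ is a tree whose root is blocked in $y$.

**Proof of (S$_{m-1}$).** Only assignments with $m\in\operatorname{dom}y$ need checking. If $g(y)\ne0$, then $y$ is connected and rigid, and $\operatorname{dom}y\cap[m]=\{m\}$.

Now consider a nonzero term of the sum in (3). The assignment $y$ is connected, since the root of $y|_A$ points into $B$. Also $A\cap[m]=\{m\}$, so
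$$\operatorname{dom}y\cap[m-1]=B\cap[m].$$
This set has at most one element. If it is empty, then $y|_B$ contains an odd cycle, so $y$ is rigid.

**Proof of (Z$_{m-1}$).** Fix a partition $\pi$, let $A$ be its block containing $m$, and fix a valid assignment $z$ on $[k]\setminus A$. The corresponding terms of (Z$_m$) sum to
$$\Big(\sum_x\Psi_m(x)\chi(x,z)\Big)\prod_{S\in\pi\setminus\{A\}}\Psi_m(z|_S),$$
where $x$ ranges over connected assignments on $A$. By (2), the factor in parentheses equals
$$\sum_yg(y)\chi(y,z)+\sum_{y\text{ a tree}}h(y)\beta(y,z),\tag{4}$$
with $y$ ranging over valid assignments on $A$.

Expand the right side of (Z$_{m-1}$) by applying (3) to the block containing $m$. Its terms involving $g$ are exactly those obtained from the first sum in (4), over all $\pi$ and $z$.

For the second sum, suppose $\beta(y,z)=1$. The root of $y$ has a unique out-neighbour in $D(y\cup z)$, and this neighbour lies in a block $B\ne A$ of $\pi$. Merge $A$ and $B$ to obtain a partition $\pi'$. Our term equals the term of the expansion indexed by the full assignment $y\cup z$, the partition $\pi'$, and the pair $(A,B)$.

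Conversely, splitting $A\cup B$ in such a term recovers $\pi,y,z$ uniquely, with $\beta(y,z)=1$. This is a bijection between equal terms, which proves (Z$_{m-1}$).

**Extracting the answer.** In a nonzero term of (Z$_0$), each $x|_S$ is connected and rigid. Every vertex therefore has its outgoing arc inside its own block. Hence $x$ is rigid and $\pi$ is the partition into components of $D(x)$. Thus
$$Z=\sum_{\substack{x\text{ rigid}\\ \operatorname{dom}x=[k]}}\ \ \prod_{S\text{ a component of }D(x)}\Psi_0(x|_S).\tag{5}$$

**Running time.** We store values only for connected assignments, which Corollary 7 lists. In each of the $k$ rounds, we compute $g$ and $h$ by scanning the output of Lemma 8 for each such assignment.

For a pair $(A,B)$ in (3), at most two arcs of $D(y)$ join $A$ and $B$, because each of $y|_A$ and $y|_B$ has at most one unblocked vertex. So $A$ is the component containing $m$ after deleting at most two arcs. There are $O(k^2)$ candidates to check.

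Finally, (5) ranges over tame assignments. The total is $5^kN^{O(1)}$ steps and ring operations. This proves Theorem 4. ∎

## 4. Proof of Theorem 1

**Proposition 9.** A threshold system of encoding length $M$, with $k$ variables and finite weights at most $W$, can be solved in time $25^k\operatorname{poly}(M,W)$.

*Proof.* Build a conflict system with variables $x_{i^+},x_{i^-}\in\{0,\dots,d\}$ for $i\in[k]$. They are intended to equal $x_i$ and $d-x_i$. The conflicts
$$\{(i^+,a),(i^-,d+1-a)\}\qquad(1\le a\le d)$$
express $x_{i^+}+x_{i^-}\le d$.

A clause is violated when the negations of both its literals hold. Write each negation as $x_i\ge a$ or $d-x_i\ge a$, with $1\le a\le d$. Represent it by $(i^+,a)$ or $(i^-,a)$, respectively. Add the resulting pair as a conflict.

Use the following weights in $\mathbb Z[X,Y]$, with $X^{-\infty}=0$:
$$\omega_{i^+}(a)=X^{w_i(a)}Y^a,\qquad\omega_{i^-}(a)=Y^a.$$
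The values of a valid assignment sum to $kd$ exactly when $x_{i^+}+x_{i^-}=d$ for all $i$. The coefficient of $Y^{kd}$ in $Z$ is therefore
$$\sum_{x\text{ satisfying}}X^{\sum_iw_i(x_i)}.$$
Its degree is the optimum weight. It is zero if there is no solution of finite weight.

This polynomial has degree at most $kW$ and coefficients in $\{0,\dots,(d+1)^k\}$. We may thus compute modulo $X^{kW+1}$, $Y^{kd+1}$ and the integer $(d+1)^k+1$. Each ring operation then takes time $\operatorname{poly}(M,W)$. Apply Theorem 4 with $2k$ variables.

To find an optimal assignment, fix the variables one at a time. Test a value by setting the weights of the variable's other values to $-\infty$ and recomputing the optimum. ∎

**Proposition 10.** A threshold system of encoding length $M$, with $k$ variables and binary weights, can be solved in time $4^k(k!)^2\operatorname{poly}(M)$ and polynomial space.

*Proof.* The case $k\le1$ is immediate. For $k\ge2$, we eliminate $x_k$ by branching.

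Fix $j<k$, a direction $\tau\in\{\ge,\le\}$, and a value $b$. Consider the clauses on $x_j,x_k$ whose literal on $x_j$ has direction $\tau$ and is false at $x_j=b$. Let $\lambda_{j,\tau}(b)$ be the largest lower bound they impose on $x_k$, with default $0$. Let $\mu_{j,\tau}(b)$ be the smallest upper bound, with default $d$. The set of clauses considered changes monotonically with $b$. Hence each of these functions is nondecreasing or nonincreasing.

Branch over $j$, $\tau$, a power of two $q\le d+1$, and one of the two monotone functions
$$\gamma(b)=\lambda_{j,\tau}(b)\qquad\text{or}\qquad\gamma(b)=\mu_{j,\tau}(b)-q+1.$$
Call $[\gamma(b),\gamma(b)+q-1]$ the *window* of $b$. Modify the system as follows.

- Replace each literal $x_k\ge a$ by $\gamma(x_j)\ge a$.
- Replace each literal $x_k\le a$ by $\gamma(x_j)+q-1\le a$.
- Add to $w_j(b)$ the maximum of $w_k$ on the window of $b$. If the window is not contained in $[0,d]$, set $w_j(b)=-\infty$.

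By monotonicity, each replacement condition is equivalent to a literal on $x_j$. It says that the original literal holds throughout the window. We obtain a threshold system with $k-1$ variables and no more clauses than before.

A finite-weight solution of any branch extends to a solution of the original system with the same weight: choose the best $x_k$ in the window.

Conversely, take a solution $x$ of the original system. With the other variables fixed, the allowed values of $x_k$ form the interval $[a^-,a^+]$, where
$$a^-=\max_{j,\tau}\lambda_{j,\tau}(x_j),\qquad a^+=\min_{j,\tau}\mu_{j,\tau}(x_j).$$
Let $q$ be the largest power of two not exceeding $a^+-a^-+1$. Then
$$[a^-,a^+]=[a^-,a^-+q-1]\cup[a^+-q+1,a^+]$$
as sets of integers. In some branch, the window of $x_j$ therefore contains $x_k$ and lies inside $[a^-,a^+]$. In that branch, $(x_1,\dots,x_{k-1})$ is a solution of at least the same weight. So the best branch gives the optimum.

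Put $\Lambda=1+\log_2(d+1)$. The recursion has depth at most $k$, and its number of leaves is at most
$$4^kk!\,\Lambda^k\le4^k(k!)^2e^\Lambda.$$
Since $e^\Lambda$ is polynomial in $d+1$, the time and space bounds follow. ∎

*Proof of Theorem 1.* Part (a) follows from Lemma 5 and Proposition 9, since $\sum_J25^{|J|}\le26^{3f}$. Part (b) follows from Lemma 5 and Proposition 10.

For (c), first check whether the zero-cost edges are feasible. If not, try each positive edge cost $\gamma$. Delete all edges costing more than $\gamma$, keeping the bounds $L$ unchanged. This does not increase $f$. Replace each remaining cost by $\lceil c(e)|E|/(\varepsilon\gamma)\rceil$ and apply (a). Return the cheapest solution found, measured in the original costs.

When $\gamma$ is the largest edge cost in an optimal solution, rounding loses at most $\varepsilon\gamma\le\varepsilon\,\mathrm{OPT}$. ∎

## 5. Proof of Theorem 2

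We first show that SBNBD can express every weighted conflict system.

**Lemma 11.** Consider a conflict system with $k\ge1$ variables on $\{0,\dots,d\}$, where $d\ge2$, together with nonnegative integer weights $w_i(a)$ and a target $K$, all in unary. One can construct in polynomial time an SBNBD instance with $\alpha=2$, $f=k$, $\mathrm{fvs}=1$ and unary numbers. It is a yes-instance if and only if some valid assignment has $\sum_iw_i(x_i)\ge K$.

*Proof.* Take a hub $o$. For each variable $i$, create a cycle
$$o=v^i_0,\ v^i_1,\ \dots,\ v^i_d,\ v^i_{d+1}=o.$$
Its first edge has length $15d$, its last edge has length $6d$, and its other edges have length 1. The edge $v^i_av^i_{a+1}$ has cost $w_i(a)+1$. Each inner vertex has a *long* route to $o$, of length in $[15d,16d)$, and a *short* route, of length in $[6d,7d)$.

Attach a vertex $o'$ to $o$ by a safe edge of length $4d$. The terminal pairs are:

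- $\{o',v\}$ for every inner vertex $v$;
- $\{v^i_a,v^j_b\}$ for every conflict $\{(i,a),(j,b)\}$.

Set the budget to $c(E)-k-K$. If this is negative, the target is unreachable and we use budget zero instead, which gives a no-instance.

A pair of the first kind has distance at least $10d$, and both its routes have length below $20d$. These pairs therefore require exactly that each cycle lose at most one edge. If a cycle loses no edge, we may delete its first edge, since all short routes survive. So we may assume that cycle $i$ loses exactly one edge $v^i_{x_i}v^i_{x_i+1}$. The vertex $v^i_a$ must then use its long route exactly when $x_i\ge a$.

A pair of the second kind has a distance bound in $[24d,28d)$. If at least one endpoint uses its short route, the path has length below $23d$. If both use their long routes, it has length at least $30d$.

Thus the network is feasible exactly when $x$ is valid. Its cost is $c(E)-k-\sum_iw_i(x_i)$. ∎

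We use the cross-composition theorem [3]. Suppose a polynomial-time algorithm combines any number of instances of an NP-hard graph problem, each with $n$ vertices, into one instance of a parameterized problem. Suppose the output is a yes-instance exactly when some input is, and its parameter is polynomial in $n$. Then the parameterized problem has no polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

**The composition.** Let $H_1,\dots,H_t$ be instances of 3-Colouring on vertex set $[n]$. We may assume $n,t\ge2$. Put $\kappa=\binom n2$.

An *item* is a pair of distinct vertices together with one of the nine assignments of colours to them. Two items *clash* if they give different colours to a common vertex. An item is *good for $H_j$* if its vertices have different colours or are nonadjacent in $H_j$.

At most $\kappa$ items are pairwise non-clashing. The graph $H_j$ is 3-colourable exactly when there are $\kappa$ pairwise non-clashing items that are good for it.

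For each item $\iota$, create variables $y_\iota,z_\iota\in\{0,\dots,t\}$. Call $\iota$ *active* if either is nonzero. Impose two kinds of constraints.

1. Clashing items are not both active. This takes four conflicts with thresholds 1 for each clashing pair.
2. For all $\iota,\iota'$, including $\iota=\iota'$, we require $y_\iota+z_{\iota'}\le t+1$. This takes the conflicts $\{(y_\iota,a),(z_{\iota'},t+2-a)\}$ for $2\le a\le t$.

The value $z_\iota=b$ has weight $b$. The value $y_\iota=a$ has weight $a+1$ if $a\ge1$ and $\iota$ is good for $H_a$, and weight $a$ otherwise. Set $K=\kappa(t+2)$.

Suppose $H_j$ is 3-colourable. Set $(y_\iota,z_\iota)=(j,t+1-j)$ on the $\kappa$ items of a proper colouring, and set all other variables to zero. This assignment is valid and has weight $K$.

Conversely, consider a valid assignment of weight at least $K$. At most $\kappa$ items are active, each contributes at most $t+2$, and inactive items contribute zero. Hence exactly $\kappa$ items are active. Each satisfies $y_\iota+z_\iota=t+1$ and is good for $H_{y_\iota}$.

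For any two active items,
$$y_\iota+z_{\iota'}\le t+1=y_{\iota'}+z_{\iota'},$$
so $y_\iota\le y_{\iota'}$. All active items therefore have the same value $y_\iota=j$, and $H_j$ is 3-colourable.

Lemma 11 turns this system into an SBNBD instance with $f=18\kappa=O(n^2)$. This proves the first assertion of Theorem 2.

**Allowing large numbers.** We use the theorem of Frank and Tardos [8]. Given $w\in\mathbb Q^q$ and a positive integer $M$, one can compute in polynomial time an integer vector $\bar w$ with $\|\bar w\|_\infty\le2^{4q^3}M^{q(q+2)}$ such that $\operatorname{sign}(w\cdot b)=\operatorname{sign}(\bar w\cdot b)$ for every integer vector $b$ with $\|b\|_1\le M-1$.

An SBNBD instance with $f^{O(1)}$ vertices has $f^{O(1)}$ edges and terminal pairs. View it as a BDND instance. Apply the theorem, with $M=|E|+2$, to the vector of all lengths, distance bounds, costs and the budget.

This preserves the signs of these numbers, which paths meet each distance bound, and which edge sets meet the budget. The result is an equivalent BDND instance with $f^{O(1)}$ bits. A reduction to $f^{O(1)}$ vertices would thus give a polynomial compression, which proves the second assertion. ∎

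## 6. Proof of Theorem 3

We reduce from *Partitioned Subgraph Isomorphism*. The input is a pattern graph $H$ with $h$ edges and no isolated vertices, and a host graph whose vertices are partitioned into classes $V_c$ for $c\in V(H)$. The task is to choose $y_c\in V_c$ so that $y_cy_{c'}$ is a host edge whenever $cc'\in E(H)$.

This problem is W[1]-hard in $h$, since it contains Multicoloured Clique [6]. Under ETH it has no algorithm with running time $g(h)n^{o(h/\log h)}$ on $n$-vertex hosts [12].

Add a new class $V_0=\{o\}$, where $o$ is adjacent to every other host vertex. Number all host vertices by $[n]$ and use the standard Sidon labelling
$$\sigma(v)=v+2nv^2.$$
For $u\ne v$, the difference $\sigma(v)-\sigma(u)$ determines $(u,v)$. Indeed, its residue modulo $2n$ determines $v-u$, because $|v-u|<n$. It then determines $v^2-u^2$, and hence $v+u$. Put $\Lambda=\sigma(n)$, so every such difference has absolute value less than $\Lambda$.

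Form a sequence $c_0,\dots,c_m$, with $m=3h$, by concatenating a triple $(0,c,c')$ for each edge $cc'$ of $H$ and appending a final $0$.

**The network.** Create vertices $z_0,\dots,z_m$. Make $\{z_j,z_l\}$ a terminal pair whenever $j<l$ are consecutive occurrences of the same class in the sequence. There are at most $m$ pairs.

For $i\in[m]$, let $\mu_i$ count the pairs with $j<i\le l$. The pairs of class $0$ cover every step, so $1\le\mu_i\le m$. Write $\alpha=a/b$ with integers $a>b\ge1$. Put
$$\Gamma=m(m+1)\Lambda,\qquad B=m\Gamma,$$
and let $B$ be the budget. Between $z_{i-1}$ and $z_i$, add the following connections.

- A direct edge of length $b\Lambda$ and cost $B+1$.
- An *option* for each host edge $uv$ with $u\in V_{c_{i-1}}$ and $v\in V_{c_i}$. Its *offset* is $\delta=\sigma(v)-\sigma(u)$. It is a two-edge path with a new middle vertex. One edge is safe and has length 1. The other has length $a\Lambda+\delta-1$ and cost $\Gamma-\mu_i\delta$.

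Every option has total length $a\Lambda+\delta>b\Lambda$. Hence $\operatorname{dist}_G(z_j,z_l)=(l-j)b\Lambda$, and a pair's distance bound is $(l-j)a\Lambda$.

**The structure of solutions.** A solution within budget buys no direct edge. It buys at least one option at every step, because $\mu_i\ge1$. Each option costs more than $\Gamma-m\Lambda$, so any $m+1$ options cost more than $(m+1)(\Gamma-m\Lambda)=B$. A solution therefore buys exactly one option per step.

Consider any such choice, with offsets $\delta_1,\dots,\delta_m$. Put $\Delta_i=\delta_1+\dots+\delta_i$ and $\Delta_0=0$. A terminal pair $\{z_j,z_l\}$ with $j<l$ is satisfied exactly when $\Delta_l-\Delta_j\le0$. The total cost is
$$B-\sum_i\mu_i\delta_i=B-\sum_{\substack{\text{pairs }\{z_j,z_l\}\\ j<l}}(\Delta_l-\Delta_j).$$
Thus the choice is feasible and within budget exactly when all these differences vanish. Equivalently, **$\Delta_i$ depends only on the class $c_i$.**

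**Correctness.** Given a solution $(y_c)$ of the input, put $y_0=o$ and choose the option $y_{c_{i-1}}y_{c_i}$ at step $i$. Then $\Delta_i=\sigma(y_{c_i})-\sigma(o)$, which depends only on $c_i$.

Conversely, suppose $\Delta_i=\varphi(c_i)$ for some function $\varphi$. Then $\varphi(0)=0$. Every class $c\ne0$ occurs next to $0$ in the sequence, so the option at that step gives
$$\varphi(c)=\sigma(y_c)-\sigma(o)\qquad\text{for some }y_c\in V_c.$$
For an edge $cc'$ of $H$, let $uv$ be the option chosen at the step from $c$ to $c'$. Then
$$\sigma(v)-\sigma(u)=\varphi(c')-\varphi(c)=\sigma(y_{c'})-\sigma(y_c).$$
The Sidon property gives $(u,v)=(y_c,y_{c'})$. Hence $y_cy_{c'}$ is a host edge, as required.

**Parameters.** The vertices $z_0,\dots,z_m$ form a vertex cover, so $\mathrm{vc}+p\le6h+1$. The graph has treewidth at most two: at step $i$, use bags consisting of $z_{i-1}$, $z_i$ and at most one middle vertex. All numbers are polynomial in the input size. This proves both claims for $\mathrm{vc}+p$.

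Finally, every edge has cost at most $B+1$. Replace an edge of length $\ell$ and cost $\gamma$ by a path of $(B+1)\ell$ unit-length edges, exactly $\gamma$ of which have cost 1 while the rest are safe. A path between terminals uses all or none of each replacement path, so the instance is equivalent. The treewidth stays at most two, and $z_0,\dots,z_m$ form a feedback vertex set. This proves the claims for $\mathrm{fvs}+p$. ∎

## References

1. M. Bächler, M. Chimani, H. Jasper. Parameterized complexity of spanner problems with independent weights and lengths. arXiv:2609.29259, 2026.
2. M. A. Bender, M. Farach-Colton. The LCA problem revisited. *LATIN*, 2000.
3. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28, 2014.
4. T. M. Chan. Klee's measure problem made easy. *FOCS*, 2013.
5. A. E. Feldmann, M. Lampis. Parameterized algorithms for Steiner Forest in bounded width graphs. *ACM Trans. Algorithms*, 2025. arXiv:2402.09835.
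6. M. R. Fellows, D. Hermelin, F. Rosamond, S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theoret. Comput. Sci.* 410, 2009.
7. T. Fluschnik. Algorithmics for safe bicycle network design with bounded detours in rural areas. arXiv:2608.09472, 2026.
8. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
9. P. Jonsson, V. Lagerkvist, J. M. de Vlas, M. Wahlström. Going beyond twin-width? CSPs with unbounded domain and few variables. arXiv:2508.16389, 2025.
10. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Flow-augmentation III: Complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. *SODA*, 2023. arXiv:2207.07422.
11. J. Lawrence. Polytope volume computation. *Math. Comp.* 57, 1991.
12. D. Marx. Can you beat treewidth? *Theory of Computing* 6, 2010.
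13. A. Postnikov. Permutohedra, associahedra, and beyond. *Int. Math. Res. Not.*, 2009.
14. H. E. Scarf. The core of an N person game. *Econometrica* 35, 1967.
15. K. Simonov, F. Soheil, S. Verma. Finding minimum distance preservers: A parameterized study. arXiv:2603.21442, 2026.
16. J. J. M. Tan. A necessary and sufficient condition for the existence of a complete stable matching. *J. Algorithms* 12, 1991.
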